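\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\title[Bicanonical pencils on threefolds]{A short proof that threefolds of general type with large geometric genus have no bicanonical pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Chen, Jiang and Yan proved that the bicanonical system of a smooth projective $3$-fold of general type with $p_g\geq 202$ is not composed of a pencil of surfaces. We give a short proof, valid for $p_g\geq 38$, whose main step is a Riemann--Roch identity on a surface. A standard estimate for extremal rays then lowers the bound to $13$.
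\end{abstract}

\maketitle

\section{Introduction}

One of the first things to ask about a pluricanonical map is the dimension of its image. A surface of general type has at least two independent bicanonical forms. So if a $3$-fold of general type is fibered in surfaces and has many canonical forms, one expects its bicanonical map to be non-constant on the fibers. M.~Chen and D.-Q.~Zhang asked the following.

\begin{question}[{\cite[Open Problem 6.4 (3)]{CZ08}}]\label{q}
Is $p_g(V)$ bounded as $V$ ranges over the smooth projective $3$-folds of general type for which $|2K_V|$ is composed of a pencil of surfaces?
\end{question}

The closest earlier results are these.
\begin{itemize}
\item M.~Chen \cite{Chen01} showed that the surfaces in a bicanonical pencil on a Gorenstein minimal $3$-fold of general type have geometric genus $1$ and canonical volume at most $3$.
\item M.~Chen, C.~Jiang and J.~Yan \cite[Theorem 1.2]{CJY} answered Question~\ref{q}: there is no bicanonical pencil when $p_g(V)\geq 202$.
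\item C.~Jiang and Z.~Liu \cite{JL}, building on the method of \cite{CJY}, reached the same conclusion when the canonical volume exceeds $12^6$.
\end{itemize}

The aim of this note is a simpler proof of the theorem of Chen, Jiang and Yan. The proof also gives a better constant.

\begin{thm}\label{main}
Every smooth projective $3$-fold $V$ of general type with $p_g(V)\geq 38$ satisfies $\dim\overline{\Phi_{|2K_V|}(V)}\geq 2$. In other words, $|2K_V|$ is not composed of a pencil of surfaces.
\end{thm}

As in \cite[Lemma 4.1]{CJY}, we use Kawamata--Viehweg vanishing to lift two sections from a fiber of the canonical pencil. The difficulty is to find these sections. In \cite{CJY} this is done in three cases, according to the invariants of the fiber. That argument relies on a restriction inequality for the canonical divisor \cite{CCJ}, a Reider-type theorem \cite{Mas99}, Koll\'ar's estimates for global log canonical thresholds \cite[Appendix]{CCJ}, and a freeness criterion for the canonical pencil \cite{CCJ, CCJadd}.

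We use none of these four tools, and the volume of the fiber needs no estimate. We work on a minimal model \emph{over the base of the pencil}, where the fixed part of the canonical system cuts out an integral canonical divisor on the fiber. Let $B$ be its pullback to a log resolution. By Riemann--Roch, the sum of the jumps of $h^0(K+\roundup{tB})$ at $t$ and at $1-t$ depends only on the denominator of $t$. So if there is a jump in $(0,1)$, then there is one in $[\frac16,\frac56]$, however singular the divisor is. This supplies the second section.

In Proposition~\ref{prop:13}, which is not needed for Theorem~\ref{main}, we replace $38$ by $13$. We do not claim that $13$ is optimal.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic $0$, and the terminology is that of \cite{KM}. The function field of the image of the map $\Phi_{|D|}$ is generated by the ratios of sections of $D$. On a $3$-fold, $|D|$ is \emph{composed of a pencil of surfaces} when this image is a curve.

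\subsection{Relative minimal models and the cone theorem}\label{sub:mmp}\

Let $V$ be a smooth projective $3$-fold of general type with a morphism onto a smooth projective curve $\Gamma$. The minimal model program over $\Gamma$ (\cite{Mori}, \cite[\S 3.7]{KM}) produces a projective $\bQ$-factorial terminal $3$-fold $X$, a morphism $g\colon X\to\Gamma$ such that $K_X$ is $g$-nef, and a birational map $V\dashrightarrow X$ over $\Gamma$ whose inverse contracts no divisor. The varieties $V$ and $X$ have the same pluricanonical sections, and the singularities of $X$ are isolated \cite[Corollary 5.18]{KM}.

The cone theorem \cite[Theorem 3.7]{KM} gives countably many irreducible curves $C_i\subset X$ such that
\begin{equation}\label{eq:cone}
\NE(X)=\NE(X)_{K_X\geq 0}+\sum_i\mathbb{R}_{\geq0}[C_i],\qquad 0<-K_X\cdot C_i\leq 6.
\end{equation}

\subsection{Vanishing and Riemann--Roch}\

The Kawamata--Viehweg vanishing theorem \cite{Kaw, Vie} states that
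$$H^i(Y,K_Y+\roundup{L})=0\quad\text{for } i>0$$
if $Y$ is smooth and projective and $L$ is a nef and big $\bQ$-divisor whose fractional part has simple normal crossing support.

A minimal surface $S$ of general type has $K_S^2\geq1$ and $\chi(\OO_S)\geq 1$, so that (see \cite[Chapter VII]{BHPV})
\begin{equation}\label{eq:P2}
h^0(S,2K_S)=K_S^2+\chi(\OO_S)\geq 2.
\end{equation}

\section{Jumps of adjoint linear systems on surfaces}

This section contains the key step. The jumps below are global versions of the multiplicities of jumping numbers introduced in \cite{ELSV}; compare \eqref{eq:jump} with the local formula \cite[Theorem 4.1]{AADG}. The pairing of $t$ with $1-t$ is suggested by the classical theory of cyclic covers (cf.\ \cite[\S 3]{EV}), where Galois conjugate eigenspaces of cohomology have the same dimension. The proof uses none of these results.

\begin{prop}\label{prop:surface}
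Let $S$ be a smooth projective surface, and let $B$ be an effective, nef and big integral divisor on $S$ with simple normal crossing support. If $h^0(S,K_S+\roundup{sB})=p_g(S)$ for some rational number $s\in(\frac56,1)$, then $h^0(S,K_S+B)=p_g(S)$.
\end{prop}

\begin{proof}
Write $B=\sum b_iE_i$ with distinct prime divisors $E_i$ and integers $b_i>0$. Put $R=\sum E_i$, and let $G_n$ be the sum of those $E_i$ for which $n$ divides $b_i$. For rational $t>0$, vanishing and Riemann--Roch give
$$
h(t):=h^0(S,K_S+\roundup{tB})=\chi(\OO_S)+\tfrac12\roundup{tB}\cdot(\roundup{tB}+K_S).
$$
This is a non-decreasing, left-continuous step function with finitely many jumps in $(0,1)$, and $h(t)\geq p_g(S)$.

Let $t\in(0,1)$ have denominator $n$ in lowest terms. Then $tb_i$ is an integer exactly when $n$ divides $b_i$. Hence, for $0<\epsilon\ll1$,
$$
\roundup{(t+\epsilon)B}=\roundup{tB}+G_n,\qquad \roundup{tB}+\roundup{(1-t)B}=B+R-G_n.
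$$
By the first equality, the jump of $h$ at $t$ is
\begin{equation}\label{eq:jump}
j(t):=h(t+\epsilon)-h(t)=\roundup{tB}\cdot G_n+\tfrac12G_n\cdot(G_n+K_S).
\end{equation}
Since $1-t$ also has denominator $n$, the second equality gives
\begin{equation}\label{eq:sym}
j(t)+j(1-t)=(K_S+B+R)\cdot G_n.
\end{equation}
The right-hand side depends only on $n$.

Every $n\geq2$ is the denominator of a reduced fraction $t_n\in[\frac16,\frac12]$. Indeed, take $t_2=\frac12$, and for $n\geq3$ take the numerator
$$
m=\begin{cases}
(n-1)/2&\text{if $n$ is odd},\\
n/2-1&\text{if } n\equiv0\pmod 4,\\
n/2-2&\text{if } n\equiv2\pmod 4.
\end{cases}
$$
Here $n-2m$ equals $1$, $2$, $4$ respectively, and $m$ is odd in the last two cases, so $\gcd(m,n)=1$. The fraction $m/n$ is at least $\frac13$, $\frac14$, $\frac16$ respectively.

By hypothesis $h$ is constant on $(0,s]$. As $t_n$ and $1-t_n$ are at most $\frac56<s$, we get $j(t_n)=j(1-t_n)=0$. So the right-hand side of \eqref{eq:sym} vanishes for every $n\geq 2$. Since jumps are non-negative, \eqref{eq:sym} now forces $j(t)=0$ for all rational $t\in(0,1)$. Therefore $h(1)=h(s)=p_g(S)$.
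\end{proof}

\section{The bicanonical map along a canonical pencil}

\begin{notation}\label{not}
Let $V$ be a smooth projective $3$-fold of general type whose canonical image is a curve. Blow up $V$ until the movable part of $|K_V|$ is free, and let $V\to\Gamma$ be the fibration in the Stein factorization of the canonical map. The movable part is the pullback of a divisor $A$ on the smooth curve $\Gamma$ with $h^0(\Gamma,A)=p_g(V)$. Thus
$$a:=\deg A\geq p_g(V)-1.$$
Let $g\colon X\to\Gamma$ be a relative minimal model as in Subsection~\ref{sub:mmp}. Pushing forward to $X$, we obtain
$$K_X\sim g^*A+Z$$
with $Z$ an effective integral Weil divisor.

Choose a projective resolution $\pi\colon W\to X$ such that the $\bQ$-divisor $\pi^*Z$ has simple normal crossing support, and put $f=g\circ\pi$. Let $F$ and $F_0$ be the fibers of $f$ and $g$ over a general point of $\Gamma$, and let $\sigma\colon F\to F_0$ be the induced birational morphism. By generic smoothness, $F+\pi^*Z$ also has simple normal crossing support.

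The surface $F_0$ is smooth and avoids the singular points of $X$. It is minimal of general type, because $K_{F_0}\sim K_X|_{F_0}$ is nef and big. The divisor $Z$ is Cartier near $F_0$, and $Z|_{F_0}\in|K_{F_0}|$. Hence $p_g(F)\geq1$, and
$$B:=(\pi^*Z)|_F=\sigma^*(Z|_{F_0})\sim\sigma^*K_{F_0}$$
is an effective, nef and big \emph{integral} divisor with simple normal crossing support.
\end{notation}

\begin{lem}\label{lem:nef}
In Notation~\ref{not}, the divisor $K_X+6F_0$ is nef.
\end{lem}

\begin{proof}
Since $K_X$ is $g$-nef, each curve $C_i$ in \eqref{eq:cone} dominates $\Gamma$. So $F_0\cdot C_i\geq1$ and $(K_X+6F_0)\cdot C_i\geq0$. Since $F_0$ is nef, $K_X+6F_0$ is also non-negative on $\NE(X)_{K_X\geq0}$.
\end{proof}

\begin{prop}\label{prop:lift}
In Notation~\ref{not}, let $c\geq0$ be an integer such that $K_X+cF_0$ is nef. If $a>5c+6$, then $\dim\overline{\Phi_{|2K_V|}(V)}\geq2$.
\end{prop}

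\begin{proof}
Put $s=\frac{a-1}{a+c}$, so that $\frac56<s<1$. We first claim that
\begin{equation}\label{eq:two}
h^0(F,K_F+\roundup{sB})\geq2.
\end{equation}
Otherwise $h^0(F,K_F+\roundup{sB})=p_g(F)=1$, and Proposition~\ref{prop:surface} gives $h^0(F,K_F+B)=1$. But $h^0(F,K_F+B)=h^0(F_0,2K_{F_0})\geq2$ by \eqref{eq:P2}. This proves the claim.

Now put $N=K_W+f^*A+\roundup{s\pi^*Z}$. Since $F+\pi^*Z$ has simple normal crossing support, $N|_F\sim K_F+\roundup{sB}$. The $\bQ$-divisor
$$
f^*A-F+s\pi^*Z\equiv s\pi^*K_X+(a-1-sa)F=s\pi^*(K_X+cF_0)
$$
is nef and big. Kawamata--Viehweg vanishing gives $H^1(W,N-F)=0$, so the restriction map
$$H^0(W,N)\longrightarrow H^0(F,K_F+\roundup{sB})$$
is surjective. By \eqref{eq:two}, some ratio $u$ of two sections of $N$ restricts to a non-constant rational function on $F$. In particular $u\notin k(\Gamma)$. As $f$ has connected fibers, $k(\Gamma)$ is algebraically closed in $k(W)$, so $u$ is transcendental over $k(\Gamma)$. Moreover $u$ is a ratio of bicanonical sections, because
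$$\pi_*N=K_X+g^*A+\roundup{sZ}\leq K_X+g^*A+Z\sim2K_X.$$

Finally, let $\omega_0,\omega_1$ be linearly independent canonical sections. Then $v=\omega_1/\omega_0=\omega_0\omega_1/\omega_0^2$ is a non-constant element of $k(\Gamma)$ and a ratio of bicanonical sections. Thus $u$ and $v$ are algebraically independent rational functions on the bicanonical image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Ratios of canonical sections are ratios of bicanonical sections, so we are done if the canonical image has dimension at least $2$. Otherwise we are in the setting of Notation~\ref{not}, with $a\geq37$. By Lemma~\ref{lem:nef}, Proposition~\ref{prop:lift} applies with $c=6$.
\end{proof}

The number $38$ comes from the general bound $6$ in \eqref{eq:cone}. Mori's estimate for contractions with one-dimensional fibers (cf.\ \cite[(2.3.2)]{Mori}), whose proof we recall below, gives more.

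\begin{prop}\label{prop:13}
In Notation~\ref{not}, the divisor $K_X+F_0$ is nef. Consequently, Theorem~\ref{main} holds for $p_g(V)\geq13$.
\end{prop}

\begin{proof}
Suppose that $K_X+F_0$ is negative on an extremal ray of $\NE(X)$. The ray is $K_X$-negative, so it has a contraction $\varphi\colon X\to Y$ by \cite[Theorem 3.7]{KM}, and $\varphi$ is birational because $K_X$ is big. No curve is contracted by both $\varphi$ and $g$. Hence the fibers of $\varphi$ have dimension at most $1$, and $R^2\varphi_*$ vanishes on coherent sheaves.

By relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-5, Remark 1-2-6]{KMM}, we have $R^1\varphi_*\OO_X(D)=0$ for every Weil divisor $D$ such that $D-K_X$ is $\varphi$-nef. It follows that $R^1\varphi_*$ vanishes on all coherent quotients of $\OO_X$ and of $\OO_X(K_X)$.

Let $C$ be an integral curve contracted by $\varphi$. Then $H^1(\OO_C)=0$, so $C\cong\bP^1$. Likewise the line bundle $\mathcal L=(\OO_X(K_X)\otimes\OO_C)/\text{torsion}$ has $H^1(\mathcal L)=0$, so $\deg\mathcal L\geq-1$. Take $r>0$ with $rK_X$ Cartier. The natural map $\mathcal L^{\otimes r}\to\OO_X(rK_X)|_C$ is an isomorphism away from the finitely many singular points of $X$, so $K_X\cdot C\geq\deg\mathcal L\geq-1$. As $F_0\cdot C\geq1$, this contradicts $(K_X+F_0)\cdot C<0$.

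If $p_g(V)\geq13$, then $a\geq12$, and we may take $c=1$ in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
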